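\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\te}{{\theta}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

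\begin{document}
\title[Sharp conditions for the Erd\H os--R\'enyi law]{Sharp Conditions for the
Functional Erd\H os--R\'enyi Law of Large Numbers for Nonconventional Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{Primary: 60F15 Secondary: 60F10, 60F17, 60G10, 37D35}
\keywords{laws of large numbers, large deviations, nonconventional sums,
absolute regularity, $\psi$-mixing, decay of correlations.}

\begin{abstract}\noindent
We find sharp conditions for the functional Erd\H os--R\'enyi law for sums
$\Sig_n=\sum_{j=1}^nF(X_j,X_{2j},\dots,X_{\ell j})$. For a $\psi$-mixing
sequence, with no rate of mixing and no large deviations hypothesis, the law
holds if and only if $F$ has all exponential moments. Under superpolynomial
$\be$-mixing the law is equivalent to the large deviations principle for the
decoupled sums. Under $\be$-mixing at a rate $n^{-p}$ it survives up to the
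fraction $p/(p+1)$ of the usual level, and an example shows that this fraction
is exact. This extends a theorem of Kifer on bounded $F$ and exponentially fast
$\psi$-mixing sequences.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Consider the partial sums $\Sig_n$ of centered i.i.d. random variables with a
finite moment generating function and with the Cram\'er rate function $I$.
Erd\H os and R\'enyi \cite{ER} discovered that for every $c>0$, with
probability one,
\begin{equation}\label{1.1}
\lim_{n\to\infty}\max_{0\le j\le n-[c\ln n]}
\frac{\Sig_{j+[c\ln n]}-\Sig_j}{[c\ln n]}=\sup\{x:\,I(x)\le 1/c\}.
\end{equation}
In the functional form of this law, due to Borovkov \cite{Bor} (see also
\cite{Deh}), one records the whole rescaled path of the sums inside each
window. The set of these paths converges to the level set $\Phi(1/c)$ of the
large deviations rate functional.

We study this law for the nonconventional sums
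\begin{equation}\label{1.2}
\Sig_n=\sum_{j=1}^nF(X_j,X_{2j},\dots,X_{\ell j}),
\end{equation}
whose limit theory goes back to \cite{Ki1}. Kifer proved (\ref{1.1}) for such
sums in \cite{Ki2}, for i.i.d. $X_n$. In \cite{Ki3} he proved the functional
law under three assumptions. The sequence $X_n$ is exponentially fast
$\psi$-mixing, or is exponentially well approximated with respect to such a
family of $\sig$-algebras. The function $F$ is bounded. The sums $T_n$, in
which the $\ell$ arguments of $F$ come from independent copies of the
sequence, have a twice differentiable limiting logarithmic moment generating
function with a nondegenerate Hessian at zero. As far as we know, this is the
strongest previous result for $\ell\ge2$. For $\ell=1$ the scalar law was
obtained in \cite{DK} under exponential $\psi$-mixing, and in \cite{DN} and
\cite{HN} for dynamical systems with exponential decay of correlations. The
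functional law for $\ell=1$ and bounded summands was obtained in \cite{Ki4}
under exponential $\al$-mixing, with a remark that stretched exponential rates
suffice.

Our aim is to determine what is really needed. For $\psi$-mixing sequences all
three assumptions can be dropped, and the only condition left, which is also
necessary, is that $F$ has all exponential moments. For the much wider class
of superpolynomially $\be$-mixing sequences and their approximable
functionals, which contains the setup of \cite{Ki3}, the law holds if and only
if $T_n$ satisfies the functional large deviations principle. Under the rate
$n^{-p}$ the paths still fill $\Phi(\frac p{p+1}\cdot\frac1c)$, and they need
not fill more, even when $\Sig_n$ has the large deviations of a simple random
walk. Thus no power rate is sufficient. For continuous $F$ on a compact space
we also replace $\be$-mixing by $\al$-mixing or by decay of correlations.

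The comparison of $\Sig_n$ with $T_n$ is the idea of \cite{Ki3}. We apply it
at once to all windows in a block whose length is proportional to its distance
from the origin, so that errors need to be summable only along a geometric
sequence. The first few windows are controlled by a strong law of large
numbers. The recursion in our lower bound is the usual blocking argument
(cf. \cite{DN}, \cite{HN}, \cite{Ki4}). A loss similar to $p/(p+1)$ appears in
\cite{HN} for windows of polynomial length. Large deviations under
$\psi$-mixing go back to Bryc \cite{Bry}, and path versions under mixing to
Dembo and Zajic \cite{DZa}; we include a proof of the version we need. The
necessity of exponential moments in the i.i.d. case goes back to Steinebach
\cite{St} (see \cite{Deh} for the functional law).

The results are stated in Section \ref{sec2}. Section \ref{sec3} contains the
decoupling estimate and the strong law. Sections \ref{sec4} and \ref{sec5}
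give upper and lower bounds for arbitrary sets of curves, and the first three
theorems are derived in Sections \ref{sec6}--\ref{sec8}. The example is
constructed in Section \ref{sec9}. Applications and some facts about rate
functionals are collected in the Appendix.

\section{Preliminaries and main results}\label{sec2}

Let $X_n,\,n\ge1$, be a stationary sequence on $(\Om,\cF,P)$ with values in a
Polish space $\cX$ and with marginal law $\mu$. Let $F:\cX^\ell\to\bbR^d$ be a
$\mu^\ell$-integrable Borel function with $\int Fd\mu^\ell=0$. Independent
copies of the sequence are realized on $\Om^\ell$ as
$X_n^{(i)}(\om_1,\dots,\om_\ell)=X_n(\om_i)$, and the product measure is also
denoted by $P$. Put
\[
\xi_j=F(X_j,X_{2j},\dots,X_{\ell j}),\qquad
\zeta_j=F(X_j^{(1)},X_{2j}^{(2)},\dots,X_{\ell j}^{(\ell)}),
\]
$\Sig_n=\sum_{j=1}^n\xi_j$ and $T_n=\sum_{j=1}^n\zeta_j$. The sequence
$\zeta_j$ is stationary and centered.

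We are given $\sig$-algebras $\cF_{m,n}\subset\cF$, $-\infty\le m\le n\le\infty$,
which increase with the interval $[m,n]$. For $\sig$-algebras
$\cA,\cB\subset\cF$ let $P_{\cA,\cB}$ be the image of $P$ on $\cA\otimes\cB$
under the map $\om\mapsto(\om,\om)$. The mixing coefficients $\be(n)$ and
$\psi(n)$ (see \cite{Bra}) are the least numbers such that
\[
|P_{\cA,\cB}(G)-(P\times P)(G)|\le\be(n),\qquad
|P_{\cA,\cB}(G)-(P\times P)(G)|\le\psi(n)(P\times P)(G)
\]
for all $k$ and all $G\in\cA\otimes\cB$, where $\cA=\cF_{-\infty,k}$ and
$\cB=\cF_{k+n,\infty}$. Restricting the first inequality to rectangles gives
the coefficient $\al(n)$. Restricting the second one does not change
$\psi(n)$. Clearly, $\al\le\be\le\psi$.

We are also given $\cF_{n-r,n+r}$-measurable approximations $X_{n,r}\in\cX$ of
$X_n$. Define $\xi_{j,r}$ and $\zeta_{j,r}$ by replacing each $X_n$ by
$X_{n,r}$ in $\xi_j$ and $\zeta_j$, and set
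\begin{align*}
\del(r)&=\sup_j\max\{E(1\wedge|\xi_j-\xi_{j,r}|),\,
E(1\wedge|\zeta_j-\zeta_{j,r}|)\},\\
\del_\infty(r)&=\sup_j\max\{\|\xi_j-\xi_{j,r}\|_\infty,\,
\|\zeta_j-\zeta_{j,r}\|_\infty\}.
\end{align*}
If the $\cF_{m,n}$ are generated by the sequence itself, we take $X_{n,r}=X_n$.
Then $\del=\del_\infty=0$ for every Borel $F$. We use the following conditions.
\begin{itemize}
\item[(A$_p$)] $\be(n)+n\del(n)=O(n^{-p})$, where $p>0$. Condition
(A$_\infty$) means that this holds for every $p$.
\item[(B)] $\psi(n)\to0$ and $\del_\infty(n)\to0$ as $n\to\infty$.
\end{itemize}

Let $\rho$ be the uniform metric on bounded curves $[0,1]\to\bbR^d$, let
$\Gam^\ve$ be the open $\ve$-neighborhood of a set $\Gam$, and let $H$ be the
Hausdorff distance. Denote by $\cC$ the set of continuous curves starting at
$0$. To a window $(j,j+b]$ we attach the curves
\[
V_{j,b}(u)=b^{-1}(\Sig_{j+[ub]}-\Sig_j),\qquad
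U_{j,b}(u)=b^{-1}(T_{j+[ub]}-T_j),\qquad u\in[0,1],
\]
and we write $U_b=U_{0,b}$. For $c>0$ put
\[
b_c(n)=[c\ln n],\qquad W_n^c=\{V_{j,b_c(n)}:\,0\le j\le n-b_c(n)\}.
\]
The functional large deviations principle is understood in the form of
\cite{FW}.
\begin{itemize}
\item[(LD)] There is a functional $S:\cC\to[0,\infty]$ with compact level sets
$\Phi(a)=\{S\le a\}$ such that for any $a,\ve,\la>0$, any $\gam\in\cC$ and all
large $b$,
\[
P\{\rho(U_b,\gam)<\ve\}\ge e^{-b(S(\gam)+\la)},\qquad
P\{\rho(U_b,\Phi(a))\ge\ve\}\le e^{-b(a-\la)}.
\]
\end{itemize}
No convexity or smoothness is required here. In most examples
\begin{equation}\label{2.1}
S(\gam)=\int_0^1I(\dot\gam(u))du,\qquad I(x)=\sup_\te((\te,x)-\Pi(\te))
\end{equation}
for absolutely continuous $\gam$, and $S(\gam)=\infty$ otherwise. In
particular (see Section 7.4 in \cite{FW}), (LD) holds with this $S$ if $F$ is
bounded and
\begin{equation}\label{2.2}
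\lim_{n\to\infty}\frac1n\ln E\exp\sum_{j=1}^n(\te(j/n),\zeta_j)
=\int_0^1\Pi(\te(u))du
\end{equation}
for all step functions $\te(\cdot)$, where $\Pi$ is convex and differentiable.

\begin{theorem}\label{thm2.1}
Assume (A$_p$) with $0<p\le\infty$. Put $\ka=p/(p+1)$, with $\ka=1$ for
$p=\infty$.

(i) If (LD) holds, then for every $c>0$, with probability one, for each
$\ve>0$ and all large $n$,
\begin{equation}\label{2.3}
\Phi(\ka/c)\subset(W_n^c)^\ve\qquad\mbox{and}\qquad W_n^c\subset\Phi(1/c)^\ve.
\end{equation}
In particular, for $p=\infty$, with probability one,
\begin{equation}\label{2.4}
\lim_{n\to\infty}H(W_n^c,\Phi(1/c))=0.
\end{equation}

(ii) Conversely, let $p=\infty$. Suppose that for every $c>0$ there is a
nonrandom compact set $K_c\subset\cC$ with $H(W_n^c,K_c)\to0$ almost surely.
Then (LD) holds and $K_c=\Phi(1/c)$.
\end{theorem}

The mixing and approximation assumptions of \cite{Ki3}, in both its Borel and
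its H\"older version, make $\be(n)$ and $\del(n)$ exponentially small, and
(\ref{2.2}) is assumed there. So the main theorem of \cite{Ki3} is a special
case of part (i). Large deviations may fail for exponentially mixing sequences
(see \cite{BD}), and part (ii) shows that the law cannot hold without them.
Under (B) they come for free.

\begin{theorem}\label{thm2.2}
Assume (B). If
\begin{equation}\label{2.5}
\int e^{t|F|}d\mu^\ell<\infty\quad\mbox{for all }t>0,
\end{equation}
then the finite limit $\Pi(\te)=\lim_nn^{-1}\ln Ee^{(\te,T_n)}$ exists for all
$\te\in\bbR^d$, condition (LD) holds with $S$ given by (\ref{2.1}), and
(\ref{2.4}) holds with probability one for every $c>0$. If (\ref{2.5}) fails,
then there is no $c>0$ for which $W_n^c$ converges almost surely to a
nonrandom compact subset of $\cC$.
\end{theorem}

For $\ell=1$ one may replace $\be$ by $\al$ in Theorem \ref{thm2.1}. For
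$\ell\ge2$ and Borel $F$ this is false (see the Appendix), but for continuous
$F$ much less than $\be$-mixing is needed. Write $X_J=(X_j)_{j\in J}$, and let
$\|f\|$ be the sum of the supremum norm of $f$ and its Lipschitz constant in
the maximum metric. Consider the following condition.
\begin{itemize}
\item[(C)] The space $\cX$ is compact metric and $F$ is continuous. There are
constants $C_0$ and $C_p$, $p>0$, such that for every $p$,
\[
\Big|E\prod_{i=1}^qf_i(X_{J_i})-\prod_{i=1}^qEf_i(X_{J_i})\Big|
\le C_pe^{C_0L}g^{-p}\prod_{i=1}^q\|f_i\|
\]
whenever $q\le2\ell$ and $J_1,\dots,J_q$ are intervals of at most $L$ integers
at mutual distances at least $g\ge1$.
\end{itemize}

\begin{theorem}\label{thm2.3}
Assume (C) and (LD) with $\Phi(0)=\{0\}$. Then (\ref{2.4}) holds with
probability one for every $c>0$.
\end{theorem}

The next result shows that the constant $\ka$ cannot be increased, and that no
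single power of the gap is enough in Theorems \ref{thm2.1} and \ref{thm2.3}.

\begin{theorem}\label{thm2.4}
For every $p\in(0,\infty)$ there is a centered stationary sequence
$X_n\in[-1,1]$, with $\be(n)=O(n^{-p})$ for the $\sig$-algebras it generates,
which has the following properties for any $\ell$ and
$F(x_1,\dots,x_\ell)=x_1$. Condition (\ref{2.2}) holds with
$\Pi(\te)=\ln\cosh\te$, and for every $c>0$, with probability one,
\begin{equation}\label{2.6}
\liminf_{n\to\infty}H\Big(W_n^c,\,\Phi\Big(\frac p{(p+1)c}\Big)\Big)=0.
\end{equation}
Consequently, (\ref{2.4}) fails whenever $c>p/((p+1)\ln2)$.
\end{theorem}

\begin{corollary}\label{cor2.5}
Let $d=1$. Whenever (\ref{2.4}) holds with $S$ of the form (\ref{2.1}), the
sums (\ref{1.2}) satisfy (\ref{1.1}). In particular, under (B) and (\ref{2.5})
this is so for all $c>0$.
\end{corollary}

\section{Basic estimates}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we assume either (A$_p$) or (B). Under
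(A$_\infty$) the letter $p$ stands for an arbitrarily large finite exponent.
Under (B) all error terms involving $p$ may be omitted. The distance between
two laws means the supremum of their difference over sets.

\begin{lemma}\label{lem3.1}
(i) Let $Y_i$ be $\cF_{s_i,t_i}$-measurable, $i=1,\dots,q$, with
$s_{i+1}-t_i\ge g$. Then the joint law of the $Y_i$ is within $(q-1)\be(g)$ of
the product of their laws. It is also at most $(1+\psi(g))^{q-1}$ times this
product.

(ii) Let $Y$ be a function of $(\zeta_{j,r})_{j\le t}$ and $Y'$ a function of
$(\zeta_{j,r})_{j\ge t+g+2r}$. Then the joint law of $Y,Y'$ is within
$\ell\be(g)$ of the product of their laws. If $\psi(g)<1$, it lies between
$(1-\psi(g))^\ell$ and $(1+\psi(g))^\ell$ times this product.
\end{lemma}
\begin{proof}
Part (i) follows from the definitions by induction on $q$. In (ii), $Y$ is
measurable with respect to $\bigotimes_{i\le\ell}\cF_{-\infty,it+r}$ and $Y'$
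with respect to $\bigotimes_{i\le\ell}\cF_{it+r+g,\infty}$. For this pair of
$\sig$-algebras the measure $P_{\cA,\cB}$ is the product of the $\ell$
corresponding measures of the factors. Under products, distances between laws
are subadditive and inequalities between measures multiply.
\end{proof}

For $m\ge8\ell$ set $L(m)=[m/(8\ell)]$ and $J(m)=(m,m+2L(m)]$. On finite
families of curves we use the maximum of the distances $\rho$.

\begin{lemma}\label{lem3.2}
For every $\ve>0$ there are $b_0$ and $C$ with the following property. If
$\cW$ is any family of windows $(j,j+b]\subset J(m)$ with $b\ge b_0$, and
$\Gam$ is a Borel set of families of curves indexed by $\cW$, then
\begin{equation}\label{3.1}
P\{(V_{j,b})_{\cW}\in\Gam\}\le2P\{(U_{j,b})_{\cW}\in\Gam^\ve\}+Cm^{-p}.
\end{equation}
\end{lemma}
\begin{proof}
Write $L=L(m)$ and $r=[m/4]$, and note that $m$ is large if $b_0$ is. Let
$\hat V$ and $\hat U$ be the families of curves built from $\xi_{j,r}$ and
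$\zeta_{j,r}$. Under (A$_p$),
\begin{equation}\label{3.2}
P\Big\{\sum_{j\in J(m)}|\xi_j-\xi_{j,r}|\ge1\Big\}
\le\sum_{j\in J(m)}E(1\wedge|\xi_j-\xi_{j,r}|)\le2L\del(r)=O(m^{-p}),
\end{equation}
and the same holds for $\zeta$. So for $b_0>2/\ve$ the families $\hat V,\hat U$
are within $\ve/2$ of the original ones outside events of probability
$O(m^{-p})$. Under (B) this holds almost surely once $\del_\infty(r)<\ve/2$.

The vector $Y_i=(X_{ij,r})_{j\in J(m)}$ is measurable with respect to
$\cF_{i(m+1)-r,\,i(m+2L)+r}$. Consecutive intervals here are separated by at
least $m-2\ell L-2r\ge r$. The family $\hat V$ is a function of
$Y_1,\dots,Y_\ell$, and $\hat U$ is the same function of independent copies of
these vectors. By Lemma \ref{lem3.1}(i), for large $m$,
\[
P\{\hat V\in\Gam^{\ve/2}\}\le2P\{\hat U\in\Gam^{\ve/2}\}+O(m^{-p}),
\]
and (\ref{3.1}) follows.
\end{proof}

We shall use the sequence $m_0=8\ell$, $m_{k+1}=m_k+L_k$, where $L_k=L(m_k)$.
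It satisfies $(1+\frac1{16\ell})m_k\le m_{k+1}\le2m_k$.

\begin{lemma}\label{lem3.3}
Assume (\ref{2.5}). For every $\ve>0$ there is $\sig>0$ such that
\begin{equation}\label{3.3}
P\{\rho(U_b,0)\ge\ve\}=O(b^{-\sig}).
\end{equation}
Moreover, $\Sig_n/n\to0$ with probability one, and hence
\begin{equation}\label{3.4}
\lim_{b\to\infty}\max_{0\le j\le16\ell b}\rho(V_{j,b},0)=0\quad\mbox{a.s.}
\end{equation}
\end{lemma}
\begin{proof}
We may take $d=1$. Suppose first that (A$_p$) holds, where we may assume
$p\le1$. Let $\chi$ be the truncation at the levels $\pm M$, $M\ge1$, and let
$r=[j/3]$, $j\ge3$. By Lemma \ref{lem3.1}(ii) the covariance of
$\chi(\zeta_{1,r})$ and $\chi(\zeta_{1+j,r})$ is $O(M^2\be(r))$. Passing to
$\chi(\zeta_1)$ and $\chi(\zeta_{1+j})$ changes it by $O(M^2\del(r))$.
Removing the truncation changes it by $O(1/M)$, since $E\zeta_1^4<\infty$.
Taking $M=j^{p/3}$ we get $|E\zeta_1\zeta_{1+j}|=O(j^{-p/3})$, and so
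$E|T_h|=O(h^{1-p/6})$. With $h=[\sqrt b]$ this gives
\[
E\max_{t\le b}|T_t|\le\frac bhE|T_h|+hE\max_{j\le b}|\zeta_j|
=O(b^{1-p/12}+b^{3/4}),
\]
which implies (\ref{3.3}).

Now suppose that (B) holds. There is $\sig>0$ such that, for large $K$, the
first $K$ partial sums of independent copies of $\zeta_1$ stay in
$(-\ve K,\ve K)$ with probability at least $1-e^{-\sig K}$. Choose $r$ and $g$
with $\del_\infty(r)\le\ve$, $\psi(g)<1$ and $(1+\psi(g))^\ell\le e^{\sig/2}$.
Put $h=g+2r$ and $K=\lceil b/h\rceil$, and split $1,\dots,Kh$ into residue
classes modulo $h$. Within one class the joint law of the $\zeta_{j,r}$ is at
most $e^{\sig K/2}$ times the product law, by Lemma \ref{lem3.1}(ii). Hence
the partial sums of the $\zeta_j$ along this class stay in $(-3\ve K,3\ve K)$
with probability at least $1-e^{-\sig K/2}$. Thus
$P\{\max_{t\le b}|T_t|\ge3\ve Kh\}\le he^{-\sig K/2}$, and (\ref{3.3}) follows
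again.

By (\ref{3.1}) and (\ref{3.3}) the probabilities
$P\{\rho(V_{m_k,L_k},0)\ge2\ve\}$ are summable in $k$. Hence
$\max_{t\le L_k}|\Sig_{m_k+t}-\Sig_{m_k}|=o(L_k)$ a.s. Summation over $k$
gives $\Sig_n=o(n)$ a.s.
\end{proof}

\section{The upper bound}\label{sec4}

The bounds of this section and the next one require neither (LD) nor moments.
This is what makes the converse statements possible.

\begin{proposition}\label{prop4.1}
Let $c,\ve>0$ and $a>1/c$. Let $A_b$ be Borel sets of curves such that
$P\{U_b\in A_b^\ve\}\le e^{-ab}$ for all large $b$. Then with probability one,
for all large $n$ and $b=b_c(n)$,
\[
V_{j,b}\notin A_b\quad\mbox{whenever}\quad16\ell b\le j\le n.
\]
\end{proposition}
\begin{proof}
Let $\cW_k$ consist of the windows $(j,j+b]$ with $m_k\le j<m_{k+1}$ and
$c\ln m_k-1\le b\le L_k$. All of them lie in $J(m_k)$. Let $B_k$ be the event
that $V_{j,b}\in A_b$ for some window in $\cW_k$. By Lemma \ref{lem3.2} and
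the stationarity of $\zeta_j$, for large $k$,
\[
P(B_k)\le2L_k\sum_{b\ge c\ln m_k-1}e^{-ab}+Cm_k^{-p}
=O(m_k^{1-ac}+m_k^{-p}).
\]
So almost surely only finitely many $B_k$ occur.

Now let $b=b_c(n)$ and $16\ell b\le j\le n$, and define $k$ by
$m_k\le j<m_{k+1}$. Then $m_k\ge j/2\ge8\ell b$, so $L_k\ge b$, and $k$ is
large when $n$ is. Also $b\ge c\ln n-1\ge c\ln m_k-1$. Thus the window
$(j,j+b]$ belongs to $\cW_k$, and the assertion follows.
\end{proof}

\section{The lower bound}\label{sec5}

Under (B) we set $\ka=1$.

\begin{proposition}\label{prop5.1}
Let $c,\ve>0$ and $0<a<\ka/c$. Let $A_b$ be Borel sets of curves, and let
$\mathcal N$ be the set of those $b$ for which $P\{U_b\in A_b\}\ge e^{-ab}$.
Then with probability one $W_n^c$ meets $A_b^{3\ve}$ for all large $n$ such
that $b=b_c(n)\in\mathcal N$.
\end{proposition}
\begin{proof}
Fix $s$ with $ac<s<\ka$. Then $p(1-s)>s$, provided that under (A$_\infty$) we
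take $p$ large enough. For large $b\in\mathcal N$ put
\begin{equation}\label{5.1}
m=[e^{b/c}/2],\quad K=[m^s],\quad h=[L(m)/K],\quad j_k=m+(k-1)h,
\end{equation}
where $k=1,\dots,K$, and let $r=[h/4]$. Then $r$ is of order $m^{1-s}$, and
$b\le r$. The windows $(j_k,j_k+b]$ lie in $J(m)$, at mutual distances at
least $3r$. If $b_c(n)=b$ then $n\ge2m$, so all curves $V_{j_k,b}$ belong to
$W_n^c$. Put $\pi=(2m+2)^{-ac}\le e^{-ab}$.

Let $\hat U_k$ be the curve $U_{j_k,b}$ built from the $\zeta_{j,r}$. As in
(\ref{3.2}), for large $b$,
\begin{equation}\label{5.2}
P\{\rho(U_{j_k,b},\hat U_k)\ge\ve\}\le\eta,
\end{equation}
where $\eta=b\del(r)+\ell\be(r)=O(m^{-p(1-s)})$ under (A$_p$), and $\eta=0$
under (B). Since $\eta=o(\pi)$, the events $G_k=\{\hat U_k\in A_b^\ve\}$
satisfy $P(G_k)\ge\pi/2$.

Let $u_k$ be the probability that none of $G_1,\dots,G_k$ occurs, with
$u_0=1$. By Lemma \ref{lem3.1}(ii) with $g=r$, in both cases and for large
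$b$,
\[
u_{k-1}-u_k\ge\tfrac12u_{k-1}P(G_k)-\eta\ge\tfrac14\pi u_{k-1}-\eta.
\]
Hence $u_K\le e^{-K\pi/4}+K\eta$. By (\ref{5.2}), the probability that no
$U_{j_k,b}$ lies in $A_b^{2\ve}$ is at most $e^{-K\pi/4}+2K\eta$. Lemma
\ref{lem3.2} now gives
\[
P\{V_{j_k,b}\notin A_b^{3\ve}\mbox{ for all }k\le K\}
\le2e^{-K\pi/4}+O(m^{s-p(1-s)}+m^{-p}).
\]
Here $K\pi$ is of order $m^{s-ac}$, and $m$ grows geometrically in $b$. So
these bounds are summable over $b\in\mathcal N$, and the Borel--Cantelli lemma
completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2.1} and Corollary \ref{cor2.5}}\label{sec6}

\subsection{The direct part}\label{subsec6.1}
We prove (\ref{2.3}) assuming (LD) together with either (A$_p$) or (B). By
Lemma \ref{lem10.1}(i) in the Appendix, (\ref{2.5}) holds, so Lemma
\ref{lem3.3} applies. Comparing (\ref{3.3}) with the upper bound in (LD), we
see that $0\in\Phi(a)$ for all $a>0$.

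By Lemma \ref{lem10.1}(ii) there is $a'>1/c$ with
$\Phi(a')\subset\Phi(1/c)^\ve$. Let
$A=\{\gam:\,\rho(\gam,\Phi(1/c))\ge3\ve\}$. Every curve in $A^\ve$ is at
distance at least $\ve$ from $\Phi(a')$. So Proposition \ref{prop4.1} applies
with $A_b=A$ and any $a\in(1/c,a')$. Together with (\ref{3.4}) it shows that
a.s. $W_n^c\subset\Phi(1/c)^{3\ve}$ for all large $n$.

By Lemma \ref{lem10.1}(iii) the compact set $\Phi(\ka/c)$ has a finite
$\ve$-net of curves $\gam_i$ with $S(\gam_i)<\ka/c$. By the lower bound in
(LD), Proposition \ref{prop5.1} applies to the $\ve$-ball around each
$\gam_i$, and $\mathcal N$ contains all large integers. Hence a.s.
$\Phi(\ka/c)\subset(W_n^c)^{5\ve}$ for all large $n$. Letting $\ve\to0$ along
a sequence proves (\ref{2.3}).

\subsection{The converse}\label{subsec6.2}
Let $H(W_n^c,K_c)\to0$ a.s. We claim that for $\ve>0$, $0<a<1/c$ and all large
$b$,
\begin{equation}\label{6.1}
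P\{\rho(U_b,K_c)\ge\ve\}<e^{-ab}.
\end{equation}
Note that $b_c(n)$ takes all large integer values. If (\ref{6.1}) failed for
infinitely many $b$, then by Proposition \ref{prop5.1}, a.s. for infinitely
many $n$, the set $W_n^c$ would contain a curve at distance at least $\ve/2$
from $K_c$. This is impossible. By Lemma \ref{lem10.1}(i), the bound
(\ref{6.1}) implies (\ref{2.5}), so Lemma \ref{lem3.3} applies.

Next, for $\gam\in K_c$, $\ve>0$, $a>1/c$ and all large $b$,
\begin{equation}\label{6.2}
P\{\rho(U_b,\gam)<\ve\}>e^{-ab}.
\end{equation}
For $\gam=0$ this follows from (\ref{3.3}). Otherwise we may assume that
$\ve<\rho(\gam,0)$. Suppose that (\ref{6.2}) fails for infinitely many $b$.
Let $A_b$ be the $\ve/2$-ball around $\gam$ for these $b$, and the empty set
for all other $b$. By Proposition \ref{prop4.1} and (\ref{3.4}), a.s. $W_n^c$
misses this ball for infinitely many $n$. This contradicts $\gam\in K_c$.

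If $c'<c$ then $K_c\subset K_{c'}$. Indeed, for $\gam\in K_c\setminus K_{c'}$,
$\ve=\rho(\gam,K_{c'})/2$ and $1/c<a<1/c'$, the bound (\ref{6.2}) would
contradict (\ref{6.1}) written for $c'$. Define
$S(\gam)=\inf\{1/c:\,\gam\in K_c\}$. The level set
$\Phi(a)=\bigcap_{1/c>a}K_c$ is compact and contains $K_{1/a}$. So (\ref{6.1})
and (\ref{6.2}) yield (LD), and then $K_c=\Phi(1/c)$ by part (i). Theorem
\ref{thm2.1} is proved.

For $\ell=1$ no decoupling is needed in Lemma \ref{lem3.2}. The coefficient
$\be$ is then used only for the covariances in Lemma \ref{lem3.3} and for
pairs of events in Proposition \ref{prop5.1}. In both places $\al$ suffices,
as was claimed in Section \ref{sec2}.

\subsection{The scalar law}
By (\ref{2.4}) the maximum in (\ref{1.1}) converges to
$\max\{\gam(1):\,\gam\in\Phi(1/c)\}$. Jensen's inequality gives
$S(\gam)\ge I(\gam(1))$, with equality for linear curves. So this limit equals
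$\sup\{x:\,I(x)\le1/c\}$, which proves Corollary \ref{cor2.5}. \qed

\section{Proof of Theorem \ref{thm2.2}}\label{sec7}

The derivation of (\ref{6.1}), and of (\ref{2.5}) from it, uses only one value
of $c$ and is valid under (B). This proves the last assertion of the theorem.
In view of Section \ref{subsec6.1} it remains to derive the existence of
$\Pi$, and (LD) with (\ref{2.1}), from (B) and (\ref{2.5}).

\subsection{Comparison with independent blocks}
Choose $r,g$ with $\del_\infty(r)\le1$, $\psi(g)<1$ and
$(1+\psi(g))^\ell\le2$, and put $h=g+2r$. Split a finite set $J\subset\bbN$
into residue classes modulo $h$. H\"older's inequality and Lemma
\ref{lem3.1}(ii) give, for $t>0$,
\begin{equation}\label{7.1}
E\exp\Big(t\sum_{j\in J}|\zeta_j|\Big)
\le e^{t|J|}\big(2Ee^{th(|\zeta_1|+1)}\big)^{|J|/h}=e^{C(t)|J|}.
\end{equation}
Taking $t=(M+1)/\ve$, we find for any $\ve,M>0$ a number $\tau>0$ such that
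\begin{equation}\label{7.2}
P\Big\{\sum_{j\in J}|\zeta_j|\ge\ve n\Big\}\le e^{-Mn}\quad\mbox{whenever}
\quad|J|\le\tau n.
\end{equation}

Cut $(0,n]$ into $K$ consecutive blocks. Let $Z\in\bbR^{dK}$ be the vector of
the sums of $\zeta_j$ over the blocks, and let $Z'$ have independent
components with the same laws. We use the norm $\sum_k|z_k|$ on $\bbR^{dK}$.
We claim that for any $\ve,M>0$, if all blocks are longer than some
$h_0(\ve,M)$, then for every Borel set $\Gam$,
\begin{equation}\label{7.3}
P\{Z/n\in\Gam\}\le2^K\big(P\{Z'/n\in\Gam^\ve\}+2e^{-Mn}\big),
\end{equation}
and the same holds with $Z$ and $Z'$ interchanged.

Indeed, choose $r,g$ with $\del_\infty(r)<\ve/4$ and
$\frac12\le(1\pm\psi(g))^\ell\le2$, $\psi(g)<1$. In each block drop the last
$g+2r$ terms and replace the others by $\zeta_{j,r}$. If the blocks are long
enough, then by (\ref{7.2}) this changes $Z/n$ by less than $\ve/2$ outside an
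event of probability $e^{-Mn}$. The same is true for $Z'/n$, because the
bounds (\ref{7.1}) multiply over independent blocks. By Lemma
\ref{lem3.1}(ii), the laws of the two modified vectors are within a factor
$2^K$ of each other. This proves the claim.

\subsection{Large deviations}
Let $\underline I(x,\ve)$ and $\overline I(x,\ve)$ be the lower and upper
limits of $-n^{-1}\ln P\{|T_n/n-x|<\ve\}$. Suppose that
$a>\underline I(x,\ve)$. Then $P\{|T_h/h-x|<\ve\}\ge e^{-ah}$ for some
arbitrarily large $h$. Apply the interchanged form of (\ref{7.3}) with
$M=a+2$ to $K$ blocks of length $h$. For $n=Kh$ it gives
\[
P\{|T_n/n-x|<2\ve\}\ge2^{-n/h}e^{-an}-2e^{-Mn}.
\]
For general $n$, the remaining terms, fewer than $h$ in number, are controlled
by (\ref{7.2}). Thus $\overline I(x,4\ve)\le a+h^{-1}\ln2$, and therefore
$\overline I(x,4\ve)\le\underline I(x,\ve)$.

So both quantities have the same limit $I(x)$ as $\ve\to0$. This means that
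$T_n/n$ satisfies the weak large deviations principle with the rate $I$
(\cite{DZ}, Theorem 4.1.11). By (\ref{7.1}) the sequence $T_n/n$ is
exponentially tight. Hence the full principle holds and $I$ has compact level
sets (\cite{DZ}, Lemma 1.2.18).

Now fix $K$ and cut $(0,n]$ at the points $[kn/K]$. By independence, $Z'/n$
satisfies the large deviations principle with the rate
$K^{-1}\sum_kI(Kz_k)$. By (\ref{7.3}), in which $\ve$ and $M$ are arbitrary,
so does $Z/n$. For $K=2$ the contraction principle gives
$I(\frac{x+y}2)\le\frac12(I(x)+I(y))$. Being lower semicontinuous, $I$ is
convex. By (\ref{7.1}) and Varadhan's lemma, $\Pi$ exists and is finite, and
$I$ is its Legendre transform (\cite{DZ}, Theorem 4.5.10). In particular,
$I(x)/|x|\to\infty$ as $|x|\to\infty$. So the functional (\ref{2.1}) has
compact level sets (see \cite{DZ}, Section 5.1).

Finally, denote by $\gam^K$ the polygonal interpolation of a curve $\gam$ at
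the points $k/K$. By the previous paragraph, $U_n^K$ satisfies the large
deviations principle in the space of such polygons, with the rate $S$. Given
$\ve$ and $M$, the bound (\ref{7.2}) yields
$P\{\rho(U_n,U_n^K)\ge\ve\}\le Ke^{-Mn}$ for every sufficiently large $K$ and
all large $n$. Hence
\[
P\{\rho(U_n,\Phi(a))\ge2\ve\}\le P\{\rho(U_n^K,\Phi(a))\ge\ve\}+Ke^{-Mn}.
\]
The event on the right is given by a closed set of polygons on which $S>a$,
so the upper bound in (LD) follows. If $S(\gam)<\infty$, choose $K$ so that
also $\rho(\gam,\gam^K)<\ve$. Then
\[
P\{\rho(U_n,\gam)<3\ve\}\ge P\{\rho(U_n^K,\gam^K)<\ve\}-Ke^{-Mn}.
\]
Since $S(\gam^K)\le S(\gam)$ by Jensen's inequality, the choice
$M=S(\gam)+1$ gives the lower bound in (LD). \qed

\section{Proof of Theorem \ref{thm2.3}}\label{sec8}

Fix $\ve>0$. Take a Lipschitz partition of unity $\chi_1,\dots,\chi_R$ on
$\cX$, subordinate to small balls with centers $x_1,\dots,x_R$. Given the
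sequence $X$, let $\tilde X_n=x_i$ with probability $\chi_i(X_n)$,
independently for different $n$. Then $\tilde X$ is stationary. If the balls
are small enough, the curves $\tilde V,\tilde U$ built from $\tilde X$ are
within $\ve$ of $V,U$.

The conditional probability that $\tilde X_J$ equals a given word is a
function of $X_J$ of norm $O(|J|)$. Summing (C) over words, we see that the
joint law of $\tilde X_{J_1},\dots,\tilde X_{J_q}$ is within
\begin{equation}\label{8.1}
C_p'e^{C_1L}g^{-p}
\end{equation}
of the product of their laws, where $C_1$ does not depend on $p$. When
$L=O(\ln g)$, this is smaller than any power of $1/g$.

\subsection{The upper bound}
Fix $c',M>0$, and let $c'\ln j-1\le b\le M\ln j$ with $j$ large. Apply
(\ref{8.1}) to the intervals $[i(j+1),i(j+b)]$, $i\le\ell$, and use (LD) and
Lemma \ref{lem10.1}(ii). For some $a>1/c'$ we get
\begin{align*}
P\{\rho(V_{j,b},\Phi(1/c'))\ge4\ve\}
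&\le P\{\rho(U_b,\Phi(1/c'))\ge2\ve\}+O(j^{-2})\\
&\le e^{-ab}+O(j^{-2}).
\end{align*}
This is summable over all such pairs $(j,b)$. Since $\ve$ is arbitrary, with
probability one,
\begin{equation}\label{8.2}
\lim_{j\to\infty}\ \max_{c'\ln j-1\le b\le M\ln j}\rho(V_{j,b},\Phi(1/c'))=0.
\end{equation}

As $\Phi(0)=\{0\}$, Lemma \ref{lem10.1}(ii) provides $c'>c$ with
$\Phi(1/c')\subset\{0\}^\ve$. By (\ref{8.2}) there is a.s. $j_0$ such that
$[c'\ln t]\ge1$ and $\rho(V_{t,[c'\ln t]},0)<2\ve$ for all $t\ge j_0$. Let
$b=b_c(n)$ and $j\le n$. If $j<e^{b/c'}$, discard from $(j,j+b]$ the indices
not exceeding $j_0$. Cover the rest, from left to right, by adjacent windows
$(t,t+[c'\ln t]]$. This gives
\[
b\,\rho(V_{j,b},0)\le j_0\|F\|_\infty+2\ve(b+c'\ln(j+b))\le5\ve b
\]
for large $b$. If $j\ge e^{b/c'}$, then $c\ln j-1\le b\le c'\ln j$, and
(\ref{8.2}) applies with $c$ in place of $c'$. Thus a.s.
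$W_n^c\subset\Phi(1/c)^{6\ve}$ for all large $n$.

\subsection{The lower bound}
Let $S(\gam)<a<1/c$ and $ac<s<1$, and use the windows (\ref{5.1}). Let $N$ be
the number of $k\le K$ with $\rho(\tilde V_{j_k,b},\gam)<2\ve$. Put
$\pi=P\{\rho(\tilde U_b,\gam)<2\ve\}$, so that $\pi\ge(2m+2)^{-ac}$ for large
$b$.

Two different windows involve $2\ell$ intervals of length $O(\ln m)$ at mutual
distances at least $h/2$. By (\ref{8.1}), each of the events counted by $N$
has probability $\pi+O(m^{-3})$, and each pair of them has probability
$\pi^2+O(m^{-3})$. Therefore
\[
P\{N=0\}\le\frac{E(N-K\pi)^2}{(K\pi)^2}
\le\frac1{K\pi}+O(m^{-3}\pi^{-2})=O(m^{ac-s}).
\]
This is summable in $b$. So a.s. $\rho(\gam,W_n^c)<3\ve$ for all large $n$. A
finite net of such curves $\gam$, provided by Lemma \ref{lem10.1}(iii),
completes the proof. \qed

\section{Proof of Theorem \ref{thm2.4}}\label{sec9}

Here $S$ and $\Phi$ correspond to $\Pi=\ln\cosh$, that is, to independent
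symmetric signs, and $\ka=p/(p+1)$. The function $I$ is even, increases
continuously from $0$ to $\ln2$ on $[0,1]$, and is infinite outside $[-1,1]$.
Hence $\Phi(\ka/c)\ne\Phi(1/c)$ when $\ka/c<\ln2$, and the last assertion of
the theorem follows from (\ref{2.6}).

The idea is to keep the frequency of each rare pattern, but to gather its
occurrences into long clusters. As in an example in \cite{HN}, the sequence is
assembled from pieces with zero sum. This keeps different scales from
interfering.

\subsection{Construction}
Put $b_k=2^{8^k}$ and $N_k=b_k^4$ for $k\ge0$. For $k\ge1$ put
\[
h_k=N_{k-1}^{1/2}=b_{k-1}^2,\qquad\tau_k=2N_k+3N_k^2,\qquad
\nu_k=2^{-k-2}\tau_k^{-1-p}.
\]
Let $(a_k,\ve_k)$ be a sequence in which every pair of positive rationals
occurs infinitely often.

Take $N_k$ independent symmetric signs. Let $B_k$ be the event that the curve
of some window of $b_k$ consecutive signs among them is at distance at least
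$\ve_k$ from $\Phi(a_k)$, and put $\pi_k=P(B_k)$. Split the signs into
consecutive groups of $h_k$ and replace each sign by the mean of its group.
This gives a random word $w\in[-1,1]^{N_k}$, whose law we denote by $Q_k$. Its
partial sums differ from those of the signs by at most $2h_k$. By the
convexity of $\ln\cosh$, for all real $\te_i$,
\begin{equation}\label{9.1}
\int\exp\Big(\sum_i\te_iw_i\Big)dQ_k(w)\le\prod_i\cosh\te_i.
\end{equation}
The \emph{cell} of level $k$ with the word $w$ is the string
$\mathbf 0,w,\mathbf 0,-w,\mathbf 0$ of length $\tau_k$, where $\mathbf 0$
stands for $N_k^2$ zeros.

At each site of $\bbZ$ and for each $k\ge1$ we start segments of the following
two types, all choices being independent.
\begin{itemize}
\item With probability $\nu_k(1-\pi_k)$ we start an \emph{ordinary} segment.
It consists of one cell, whose word is sampled conditionally on the complement
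of $B_k$.
\item If $\pi_k>0$, put $R_k=\lceil\pi_k^{-1/p}\rceil$. With probability
$\nu_k\pi_k/R_k$ we start a \emph{long} segment. It consists of $R_k$ copies
of one cell, whose word is sampled conditionally on $B_k$.
\end{itemize}
Then for every site and every set $G$ of words,
\begin{equation}\label{9.2}
E\#\{\mbox{cells of level $k$ starting at this site with word in $G$}\}
=\nu_kQ_k(G).
\end{equation}
If $t$ denotes the length and $\nu$ the probability of a type, then the sum of
$t\nu$ over all types equals $\sum_k\tau_k\nu_k\le1/4$.

We use Mat\'ern's thinning rule: a segment is \emph{retained} if no other
segment of equal or greater length meets it. Retained segments are disjoint.
Whatever its word, a segment is retained with probability at least
$1-2\sum t\nu\ge1/2$. Let $X_n$ be the entry at the site $n$ of the retained
segment covering this site, and let $X_n=0$ if there is none. The sequence $X$
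is stationary and has the same law as $-X$.

\subsection{Mixing}
Since $\pi_k\le(2/R_k)^p$, both types of level $k$ satisfy
$t\nu\le2^{p-k}t^{-p}$. So the probability that a segment longer than $n/4$
meets $[0,n]$ is at most
\[
\sum_{t>n/4}(n+t)\nu\le5\sum_{t>n/4}t\nu=O(n^{-p}).
\]
Delete all such segments before thinning, and call the resulting sequence
$X'$. Then $(X'_j)_{j\le0}$ is determined by the remaining segments that meet
$(-\infty,n/4]$, and $(X'_j)_{j\ge n}$ by those that meet $[3n/4,\infty)$. No
remaining segment can meet both rays, so these two halves of $X'$ are
independent. Hence $\be(n)\le3P\{X\ne X'\}=O(n^{-p})$.

\subsection{Large deviations}
Fix a step function $\te(\cdot)$. Put $\te_j=\te(j/n)$,
$Z_n=\sum_{j\le n}\te_jX_j$ and $D_n=\prod_{j\le n}\cosh\te_j\ge1$. Below, $C$
denotes constants independent of $n$.

Suppose that no word $\pm w$ of a retained cell with $N_k>\sqrt n$ meets
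$[1,n]$. As cells have zero sum, the sum of $X_j$ over any subinterval of
$[1,n]$ is then at most $2\sqrt n$ in absolute value, and so
$|Z_n|\le C\sqrt n$. If such a word does meet $[1,n]$, then it is flanked by
$N_k^2>n$ zeros, and $X$ vanishes on the rest of $[1,n]$. Summing over its
level and position and using (\ref{9.1}) and (\ref{9.2}), we obtain
\[
Ee^{Z_n}\le e^{C\sqrt n}+\sum_k2(n+N_k)\nu_kD_n\le e^{C\sqrt n}+nD_n.
\]

For the opposite bound choose $k$ with $N_{k-1}<n\le N_k$. Then
$h_k\le\sqrt n$ and $\nu_k\ge n^{-C}$. Restrict the expectation to the event
that the first word of a retained cell of level $k$ starts at the site $1$. By
(\ref{9.2}),
\[
Ee^{Z_n}\ge\frac{\nu_k}2\int\exp\Big(\sum_{j\le n}\te_jw_j\Big)dQ_k(w)
\ge\frac12n^{-C}e^{-C\sqrt n}D_n.
\]
This proves (\ref{2.2}) with $\Pi=\ln\cosh$, and hence (LD).

\subsection{The limit set}
Fix $c>0$ and rationals $a>\ka/c$ and $\ve>0$. Let $k\to\infty$ through the
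indices with $(a_k,\ve_k)=(a,\ve)$. Put $n_k=\lceil e^{b_k/c}\rceil$, so that
$b_c(n_k)=b_k$ for large $k$. By the large deviations bound for independent
signs, $\pi_k\le N_ke^{-b_k(a-o(1))}$. The probability that a long segment of
level $k$ meets $[1,n_k]$ is at most
\[
(n_k+R_k\tau_k)\nu_k\pi_k/R_k\le n_k\pi_k^{1+1/p}+\pi_k.
\]
This is exponentially small in $b_k$, because $a(1+1/p)>1/c$.

An entry of a word of level $i>k$ is a mean of $h_i\ge b_k^2$ signs. By
(\ref{9.2}) and Hoeffding's inequality, the probability that such an entry
exceeds $\ve$ in absolute value at some site of $[1,n_k]$ is at most
\[
n_k\sum_{i>k}2\tau_i\nu_ie^{-\ve^2h_i/2}\le n_ke^{-\ve^2b_k^2/2}.
\]
By the Borel--Cantelli lemma, a.s. neither of these two events occurs for
large $k$.

Now split a curve from $W_{n_k}^c$ according to the levels of the cells. The
levels above $k$ contribute at most $\ve$. The levels below $k$ contribute at
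most $2N_{k-1}/b_k\to0$. At level $k$ the window meets at most one word
$\pm w$, and this word comes from an ordinary segment. Its part inside the
window is contained in a stretch of $b_k$ positions of $w$. The curve of the
corresponding signs is within $\ve$ of some $\gam\in\Phi(a)$.

So the contribution of level $k$ is within $2\ve+O(h_k/b_k)$ of a curve whose
derivative is a translate of $\pm\dot\gam$ on a subinterval of $[0,1]$ and is
zero elsewhere. Such a curve belongs to $\Phi(a)$, since $I$ is even,
nonnegative and $I(0)=0$. Thus a.s. $W_{n_k}^c\subset\Phi(a)^{4\ve}$ for all
large $k$ in our subsequence.

Let $a\downarrow\ka/c$ and $\ve\to0$. Using Lemma \ref{lem10.1}(ii) and the
first inclusion in (\ref{2.3}), we obtain (\ref{2.6}). \qed

\section{Appendix}\label{sec10}

\subsection{Applications}
Theorem \ref{thm2.2} applies to every $\psi$-mixing stationary sequence and
every centered Borel $F$ satisfying (\ref{2.5}). Examples are Markov chains
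whose transition densities are bounded away from zero and infinity, and
continued fraction digits under the Gauss measure (see \cite{Bra}).

It applies also to $X_n=f^n\om$, where $f$ is a mixing subshift of finite type
with a Gibbs measure of a H\"older potential, and $F$ is any centered
\emph{continuous} function. Here the cylinder $\sig$-algebras are
$\psi$-mixing (see \cite{Bow}). Let $X_{n,r}$ be a fixed representative of the
cylinder of radius $r$ containing $X_n$. Then $\del_\infty(r)\to0$ by uniform
continuity. Markov partitions carry this over to mixing Axiom A basic sets and
to expanding maps. Neither H\"older continuity of $F$ nor the absence of a
coboundary representation is needed.

Condition (A$_\infty$) holds for every geometrically ergodic stationary Markov
chain and every Borel $F$. This includes Gaussian autoregressions, which are
not $\psi$-mixing.

For compact $\cX$ and continuous $F$, condition (C) holds if the sequence $X$
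is superpolynomially $\al$-mixing. It holds also for $X_n=f^n\om$ if $f$ is a
Lipschitz map of $\cX$ preserving $\mu$ such that, for every $p$,
\[
\Big|\int u\cdot v\circ f^n\,d\mu-\int u\,d\mu\int v\,d\mu\Big|
\le C_pn^{-p}\|u\|\,\|v\|_\infty.
\]
In both cases one splits off the factors in (C) one at a time from the left.
In the second case, composition with at most $L$ iterates of $f$ increases
Lipschitz norms by at most a factor $e^{CL}$. Outside the scope of Theorem
\ref{thm2.2}, condition (LD) has to be verified separately.

Finally, $\al$-mixing is not enough for Borel $F$ and $\ell=2$. Let the
coordinates of $X_n\in\bbR^\bbN$ be independent standard stationary Gaussian
Markov chains with correlations $2^{-|n-n'|}$. The maximal correlation between
the past and the future at distance $n$ is $2^{-n}$, so $\al(n)\le2^{-n}$. Let
$F(x,y)$ be the indicator of the set where
$\limsup_NN^{-1}\sum_{i\le N}x_iy_i>0$. By the strong law of large numbers,
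$\zeta_j=0$ and $\xi_j=1$ a.s. So (LD) holds with $\Phi(a)=\{0\}$ for all $a$,
while $\Sig_n=n$.

\subsection{Some properties of rate functionals}
The following facts use only the stationarity of $\zeta_j$.

\begin{lemma}\label{lem10.1}
(i) Let $K\subset\cC$ and $a>0$. Suppose that for every $\ve>0$ we have
$P\{\rho(U_b,K)\ge\ve\}\le e^{-ab}$ for all large $b$. Then (\ref{2.5}) holds.
In particular, (LD) implies (\ref{2.5}).

(ii) Under (LD), for any $a\ge0$ and $\ve>0$ there is $a'>a$ with
$\Phi(a')\subset\Phi(a)^\ve$.

(iii) Under (LD), the set $\{S<a\}$ is dense in $\Phi(a)$ for every $a>0$.
\end{lemma}
\begin{proof}
(i) A curve with a jump of size at least $2\ve$ is at distance at least $\ve$
from $\cC$. Hence $P\{|\zeta_1|\ge2\ve b\}\le e^{-ab}$ for large $b$. Since
$\ve$ is arbitrary, (\ref{2.5}) follows.

(ii) As $a'\downarrow a$, the compact sets $\Phi(a')\setminus\Phi(a)^\ve$
decrease to the empty set. So one of them is empty.

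(iii) Let $\gam\in\Phi(a)$, $\ve>0$, $0<t<1$ and $ta<a'<a$. Put $b'=[tb]$ and
$t_b=b'/b$. By (LD), for large $b$,
\[
P\{\rho(U_{b'},\gam)<\ve\}>P\{\rho(U_b,\Phi(a'))\ge\ve\}.
\]
So at some sample point $\rho(U_{b'},\gam)<\ve$ and $\rho(U_b,\eta)<\ve$ for
some $\eta\in\Phi(a')$. Since $U_b(t_bu)=t_bU_{b'}(u)$, we get
$|\eta(t_bu)-t_b\gam(u)|<2\ve$ for all $u\in[0,1]$. The compact set $\Phi(a)$
is bounded and equicontinuous. Hence $\rho(\eta,\gam)<4\ve$, provided that $t$
was chosen close enough to $1$ and $b$ is large.
\end{proof}

\end{document}
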